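\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\clsp}{\overline{span}}
\DeclareMathOperator{\dom}{dom}
\newcommand{\id}{\mathrm{id}}
\newcommand{\TT}{\mathcal T}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\CC}{\mathcal C}
\newcommand{\NT}{\mathcal{NT}}
\newcommand{\NO}{\mathcal{NO}}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
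\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notational conventions}
\numberwithin{equation}{section}

\begin{document}

\title[Gauge-invariant ideals over monoids]{Gauge-invariant ideals for right tensor $C^*$-precategories and product systems over monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the gauge-invariant ideal structure of the Toeplitz algebra of an arbitrary ideal in a right tensor $C^*$-precategory over a left cancellative monoid. For every compactly aligned product system over a finitely aligned monoid the answer consists of families of ideals in the coefficient algebra subject to two explicit conditions. The families are finite for $\N^d$ and for all finitely generated Artin monoids. We deduce a gauge-invariant uniqueness theorem and identify the co-universal quotient. Examples show that this description fails if either alignment hypothesis is dropped.
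\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Many $C^*$-algebras associated with irreversible dynamics are quotients of an algebra of creation operators by a gauge-invariant ideal. A list of these ideals therefore tells us which covariance relations can be imposed, and supplies a uniqueness theorem for each of them. For a single $C^*$-correspondence over $A$ the list was found by Katsura \cite{katsura}. It consists of certain pairs of ideals in $A$, called \emph{$T$-pairs}.

Kwa\'sniewski \cite{kwa} placed relative Cuntz-Pimsner algebras and Doplicher-Roberts algebras in one class $\OO_\TT(\KK,\JJ)$, built from an ideal $\KK$ in a \emph{right tensor $C^*$-precategory} $\TT$ over $\N$. He described the gauge-invariant ideals by means of an auxiliary precategory $\KK_\JJ$ \cite[Thm. 7.6]{kwa}. A description in terms of $\KK$ itself is given there for $C^*$-correspondences and under the additional assumptions of \cite[Thm. 7.8]{kwa}. Kwa\'sniewski and Larsen \cite{kl1}, \cite{kl2} extended the Toeplitz part of this theory to right LCM monoids, where it covers Fowler's compactly aligned product systems \cite{fowler}.

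Much less is known about ideals beyond $\N$. The largest gauge-invariant ideal that meets the coefficient algebra trivially is well understood \cite{clsv}, \cite{sehnem}. The whole lattice is known in combinatorial situations, such as finitely aligned higher-rank graphs \cite{sims}, right-angled Artin monoids \cite{cl} and Garside categories \cite{li}. For general coefficients the best results we know of concern $\N^d$. Bilich \cite{bilich} treats proper product systems, and Dessi and Kakariadis \cite{dek} treat the strongly compactly aligned systems of \cite{dok}. The two answers are compared in \cite{dessi}.

In this article we remove the restrictions both on the system and on the monoid. To give a sample, let $X$ be \emph{any} compactly aligned product system over $\N^d$, with coefficient algebra $A$ and generating fibres $X_1,\dots,X_d$. Put $X_S=\bigotimes_{i\in S}X_i$. Then the gauge-invariant ideals of its Nica-Toeplitz algebra correspond to the tuples $(I^F)_{F\subset\{1,\dots,d\}}$ of ideals in $A$ such that
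\begin{itemize}
\item[1)] $I^F=\{a\in I^{F\cup\{i\}}: aX_i\subset X_iI^F\}$ for $i\notin F$;
\item[2)] for nonempty $S$ disjoint from $F$, the ideal $I^{F\cup S}$ acts on $X_S/X_SI^F$ by operators from the $C^*$-algebra generated by $\KK(X_i)\otimes 1$, $i\in S$.
\end{itemize}
Condition 1) is due to Bilich, and the ideals $I^F$ are the invariants used in \cite{bilich}, \cite{dek}. The new condition 2) is the higher-rank form of the compactness requirement in Katsura's $T$-pairs. Our method is to compute the quotient norm on the core directly from the given ideals, in the spirit of the norm formulas of \cite[Sec. 4]{kwa}. Condition 1) makes this computation consistent, and condition 2) says exactly that it returns the ideals one started with.

Section \ref{s:pre} fixes the setting. In Section \ref{s:gen} we classify the gauge-invariant ideals with no assumption on $\KK$ or on the left cancellative monoid $P$ (Theorem \ref{t:general}). The parameters are ideals in the homogeneous pieces of the core. For well-aligned ideals over right LCM monoids they are ideals in $\KK$ (Theorem \ref{t:lcm}), which gives an intrinsic version of \cite[Thm. 7.6]{kwa} for all the algebras $\OO_\TT(\KK,\JJ)$.

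Our main result, Theorem \ref{t:main}, is proved in Section \ref{s:T}. For aligned nondegenerate $\KK$ it reduces the parameters to \emph{$T$-families}, indexed by finite subsets of a suitable generating set of $P$. Uniqueness and co-universality follow in Section \ref{s:rel}, and Section \ref{s:ps} specializes to product systems. In Section \ref{s:sharp} we show that the hypotheses of the main theorem cannot be omitted. In particular, without compact alignment the ideal lattice of every unital $C^*$-algebra appears already for $A=\C$ and $P=\N^2$.

\begin{notation}
Throughout, $P$ is a left cancellative monoid with identity $e$, and $0\in\N$. For $R\subset P$ we put $p^{-1}R=\{u:pu\in R\}$, and $p^{-1}q=u$ if $q=pu$. A right ideal is \emph{finitely generated} if it equals $FP$ for a finite, possibly empty, set $F$. Ideals in $C^*$-algebras and $C^*$-precategories are closed and two-sided. We abbreviate $\KK(p,p)$ to $\KK_p$.
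\end{notation}

\section{Preliminaries on right tensor $C^*$-precategories}\label{s:pre}

We use without comment that the sum of a $C^*$-subalgebra and an ideal is closed, and that ideals in the closure of a directed union of $C^*$-algebras correspond to compatible families of ideals. Ideal lattices are distributive. Hence for an ideal $M$ in a $C^*$-algebra and homomorphisms $\pi_1,\dots,\pi_n$ of that algebra we have
\begin{equation}\label{e:dist}
M+\bigcap_{j}\ker\pi_j=\{x:\pi_j(x)\in\pi_j(M)\text{ for all }j\}.
\end{equation}

A \emph{right tensor $C^*$-precategory} over $P$ is a $C^*$-precategory $\TT=\{\TT(p,q)\}_{p,q\in P}$, that is a $C^*$-category possibly without identities, with endomorphisms $\otimes 1_r:\TT(p,q)\to\TT(pr,qr)$ such that $\otimes1_e=\id$ and $(a\otimes1_r)\otimes1_s=a\otimes1_{rs}$, see \cite{kwa}, \cite{kl1}. We fix an ideal $\KK$ in $\TT$. By \cite[Lem. 2.5, Thm. 2.6]{kwa} we have $\KK(p,q)=\KK_p\KK(p,q)=\KK(p,q)\KK_q$, and ideals $\JJ$ in $\KK$ correspond to families of ideals $\JJ_p\subset\KK_p$ with $a\JJ_qa^*\subset\JJ_p$ for all $a\in\KK(p,q)$. Each such $\JJ$ defines an ideal $\JJ^\sharp$ in $\TT$ by
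$$
\JJ^\sharp(p,q):=\{b\in\TT(p,q): b\KK_q\subset\JJ(p,q)\},
$$
and $\JJ^\sharp\cap\KK=\JJ$.

The \emph{Fock representation} $\la$ of $\KK$, cf. \cite{kl1}, acts on the direct sum over $t\in P$ of the Hilbert $\KK_t$-modules $\bigoplus_{r\in P}\KK(r,t)$. For $a\in\KK(p,q)$ and $\xi\in\KK(r,t)$ it is given by
$$
\la(a)\xi=(a\otimes1_u)\xi\ \text{ if }r=qu,\qquad \la(a)\xi=0\ \text{ if }r\notin qP.
$$
A \emph{word} is an expression $w=\la(a_1)\cdots\la(a_n)$ with $a_i\in\KK(p_i,q_i)$. Its \emph{degree} $h$ is the composite of the partial bijections $q_iu\mapsto p_iu$ of $P$. The set $\dom h$ is a right ideal, and $w$ vanishes on $\KK(r,t)$ for $r\notin\dom h$. For $r\in\dom h$ it acts on $\KK(r,t)$ as left multiplication by a product $w_r\in\TT(h(r),r)$ of tensored letters. Clearly
\begin{equation}\label{e:word}
w_{ru}=w_r\otimes1_u,\qquad w\la(k)=\la(w_rk)\qquad(r\in\dom h,\ u\in P,\ k\in\KK_r).
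\end{equation}

The nonempty sets $V=\dom h$ are called \emph{constructible}. Let $B_V$ be the closed span of the words of degree $\id_V$, cf. \cite{dkkll}, and put $B_\emptyset=0$. These are $C^*$-algebras with $B_VB_{V'}\subset B_{V\cap V'}$, and their closed span $B$ is the \emph{core}. Restriction to the summand $\KK(r,r)$ gives a homomorphism
$$
\ep_r:B\to M(\KK_r).
$$
A \emph{closed family} is a finite set $\EE$ of constructible ideals which is closed under nonempty intersections. The sum $B_\EE:=\sum_{V\in\EE}B_V$ is a $C^*$-algebra. This follows by induction, since deleting a maximal member of $\EE$ leaves a closed family that spans an ideal. The algebras $B_\EE$ form a directed system with dense union in $B$.

\begin{definition}\label{d:toeplitz}
A \emph{Toeplitz algebra} of $\KK$ is a $C^*$-algebra $D$ generated by a representation $\iota$ of $\KK$ with the following property. The map $\iota(a)\mapsto\la(a)$ extends to a homomorphism which is injective on the closed span of the $\iota$-words whose degree is an identity map (possibly the empty one). We identify this span with $B$. An ideal of $D$ is \emph{gauge-invariant} if it is generated by its intersection with $B$.
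\end{definition}

The Fock algebra $C^*(\la(\KK))$ is always an example. If $P$ is right LCM and $\KK$ is well-aligned, so is the universal Nica-Toeplitz algebra $\NT_\TT(\KK)$, because its regular representation is injective on the core \cite{kl1}. We fix any such $D$.

\begin{remark}\label{r:group}
Let $P$ be contained in a group $G$. Assigning $pq^{-1}$ to $\KK(p,q)$ grades $D$ over $G$, with unit fibre $B$. Compression to the diagonal of the Fock module gives a conditional expectation onto $B$ that kills the other fibres. Our gauge-invariant ideals are then the induced, or graded, ideals of \cite{exel}. For abelian $G$ they are exactly the ideals invariant under the gauge action of $\widehat G$. For other monoids the term is always meant as in Definition \ref{d:toeplitz}.
\end{remark}

An ideal $I$ of $B$ is \emph{invariant} if $\la(a)I\la(a)^*\subset I$ for all $a\in\KK$.

\begin{lemma}\label{l:core}
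Intersection with $B$ is a lattice isomorphism from the gauge-invariant ideals of $D$ onto the invariant ideals of $B$.
\end{lemma}
\begin{proof}
Only surjectivity needs an argument. Let $I$ be invariant, with approximate unit $(\mu_i)$. For $y\in\iota(a)I$ we have $yy^*\in I$, so $\mu_iy\to y$. Thus $\clsp ID$ is the ideal generated by $I$. If $x\in B$ belongs to it, then $x=\lim\mu_ix\in I$.
\end{proof}

\begin{definition}
We call $\KK$ \emph{aligned} if $\KK\otimes1_x\subset\KK$ for all invertible $x\in P$, and for all $p,q\in P$ there is a finite set $W$ such that
$$
pP\cap qP=WP,\qquad(\KK_p\otimes1_{p^{-1}v})(\KK_q\otimes1_{q^{-1}v})\subset\KK_v\quad\text{for }v\in W.
$$
We call $\KK$ \emph{nondegenerate} if $\clsp(\KK_p\otimes1_u)\KK_{pu}=\KK_{pu}$ for all $u$ and all non-invertible $p$.
\end{definition}

Alignment includes the requirement that $P$ be \emph{finitely aligned}, meaning that every $pP\cap qP$ is finitely generated. Then finitely generated right ideals are preserved by finite intersections and by $R\mapsto p^{-1}R$. If $P$ is \emph{right LCM}, meaning that $pP\cap qP$ is principal or empty, then aligned is the same as well-aligned in \cite{kl1}. Over $\N$ every ideal is aligned. For aligned $\KK$ and invertible $x$ we have $\la(a\otimes1_x)=\la(a)$.

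\begin{lemma}\label{l:aligned}
Let $\KK$ be aligned and let $w$ be a word of degree $h$. There is a finite set $W$ such that $\dom h=WP$ and $w_v\in\KK$ for all $v\in W$.
\end{lemma}
\begin{proof}
This is clear for one letter. Suppose that $W$ works for $w$, and let $w'=w\la(a)$ with $a\in\KK(p,q)$. For each $v\in W$ take the finitely many generators $vu=pu'$ of $vP\cap pP$ provided by alignment. The elements $qu'$ generate the domain of the degree of $w'$. Moreover $w'_{qu'}=(w_v\otimes1_u)(a\otimes1_{u'})$ lies in $\KK$, because $w_v\in\KK(h(v),v)\KK_v$ and $a\in\KK_p\KK(p,q)$.
\end{proof}

\section{Ideal structure in the general case}\label{s:gen}

Nothing is assumed about $\KK$ for the moment. We view $B$ as graded by a semilattice, cf. \cite{mageira}, although the spaces $B_V$ need not be linearly independent.

A closed family $\EE$ is \emph{pointed at} $V$ if $V$ is its largest member. In that case we put $\EE^\circ:=\EE\setminus\{V\}$. For any closed family $\FF$ and $V\in\FF$, the family $\FF_V:=\{V'\in\FF:V'\subset V\}$ is pointed at $V$, and $B_{\FF_V^\circ}\subset B_{\FF_V}$ are ideals of $B_\FF$. If $N$ is an ideal of $B_V$ containing $B_V\cap B_{\FF_V^\circ}$, then $B_V/N=B_{\FF_V}/(N+B_{\FF_V^\circ})$. Multiplication therefore defines a homomorphism
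\begin{equation}\label{e:rho}
B_\FF\longrightarrow M(B_V/N).
\end{equation}
On $B_{V'}$ it is the obvious action if $V'\supset V$, and it is zero otherwise.

\begin{definition}
A \emph{coherent system} assigns an ideal $I_\EE$ of $B_V$ to each constructible $V$ and each closed family $\EE$ pointed at $V$, subject to the following conditions.
\begin{itemize}
\item[(C0)] $B_V\cap B_{\EE^\circ}\subset I_\EE$. We write $\rho_{V,\FF}$ for the map \eqref{e:rho} with $N=I_{\FF_V}$.
\item[(C1)] If $\EE\subset\FF$ are both pointed at $V$, then
$$
I_\EE=\{x\in B_V:\rho_{V',\FF}(x)\in\rho_{V',\FF}(B_{\EE^\circ})\text{ for all }V'\in\FF\}.
$$
\item[(C2)] $wI_\EE w^*\subset I_{h(\EE)}$ for every word $w$ of degree $h$ with $\dom h=V$.
\end{itemize}
\end{definition}

\begin{theorem}[Gauge-invariant ideals for arbitrary $\KK$]\label{t:general}
The formula
$$
I_\EE=B_V\cap(I+B_{\EE^\circ})
$$
gives an order isomorphism from the invariant ideals $I$ of $B$, and hence from the gauge-invariant ideals of $D$, onto the coherent systems.
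\end{theorem}
\begin{proof}
Let first $J$ be an ideal of some $B_\FF$. Call $J_V:=B_V\cap(J+B_{\FF_V^\circ})$, $V\in\FF$, its \emph{leading ideals}, and let $\rho_V$ be the map \eqref{e:rho} with $N=J_V$. We claim that
\begin{equation}\label{e:lead}
J=\bigcap_{V\in\FF}\ker\rho_V.
\end{equation}
Denote the right hand side by $J'$. Since $J\cap B_{\FF_V}\subset J_V+B_{\FF_V^\circ}$, we have $J\subset J'$. Conversely $J'B_{\FF_V}\subset J+B_{\FF_V^\circ}$, so
$$
J'B_{\FF_V}=J'J'B_{\FF_V}\subset J+\clsp J'B_{\FF_V^\circ}.
$$
Induction along inclusion gives $J'B_{\FF_V}\subset J$ for all $V$. Thus $J'\subset J$. In particular $J$ is determined by its leading ideals.

Let $I$ be an invariant ideal. Conditions (C0) and (C2) are immediate. The leading ideals of $I\cap B_\FF$ are the $I_{\FF_V}$, so $I\cap B_\FF=\bigcap_V\ker\rho_{V,\FF}$. This shows that the assignment preserves and reflects inclusions. Applying \eqref{e:dist} in $B_\EE$ with $M=B_{\EE^\circ}$ gives (C1).

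Now start with a coherent system and put $J_\FF:=\bigcap_{V\in\FF}\ker\rho_{V,\FF}$. Let $\EE\subset\FF$ be closed families and $V\in\EE$. By \eqref{e:dist} the leading ideal of $J_\FF\cap B_\EE$ at $V$ is
$$
\{x\in B_V:\rho_{V',\FF}(x)\in\rho_{V',\FF}(B_{\EE_V^\circ})\text{ for all }V'\in\FF\}.
$$
Members $V'\not\subset V$ impose no condition, so this is $I_{\EE_V}$, by (C1) for $\EE_V\subset\FF_V$. It does not depend on $\FF$, whence $J_\FF\cap B_\EE=J_\EE$. Therefore there is an ideal $I$ of $B$ with $I\cap B_\FF=J_\FF$ for all $\FF$, and it induces the given system.

It remains to see that $I$ is invariant. Let $d=\la(a)$, $a\in\KK(p,q)$, have degree $h$. Let $x\in J_\FF$ be positive, where we may assume $qP\in\FF$. Then $dxd^*\in B_{\FF'}$ for $\FF'=h(\FF_{qP})$. Fix $V\in\FF_{qP}$, an approximate unit $(\mu_i)$ of $B_V$, and a word $k$ of degree $\id_{h(V)}$. The word $w=kd$ has degree $h|_V$, so $w\mu_i\to w$. Also $\mu_ix\in I\cap B_{\FF_V}\subset I_{\FF_V}+B_{\FF_V^\circ}$. By (C2),
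$$
k(dxd^*)k^*=\lim_i w\mu_ixw^*\in I_{h(\FF_V)}+B_{h(\FF_V)^\circ}.
$$
As $dxd^*\geq0$ and the words $k^*$ densely span $B_{h(V)}$, we get $\rho_{h(V),\FF'}(dxd^*)=0$. Hence $dxd^*\in J_{\FF'}$.
\end{proof}

For a right LCM monoid let $\mathfrak F$ be the set of closed families of proper principal right ideals, the empty family included. For $\FF\in\mathfrak F$ put $\FF/q:=\{q^{-1}V:V\in\FF,\ V\subsetneq qP\}\in\mathfrak F$.

\begin{theorem}[Right LCM monoids]\label{t:lcm}
Let $P$ be right LCM and let $\KK$ be aligned. The gauge-invariant ideals of $D$ correspond, preserving order, to the families $(\II^\EE)_{\EE\in\mathfrak F}$ of ideals in $\KK$ with the following property. Whenever $\EE\subset\FF$ are in $\mathfrak F$, an element $a\in\KK_p$ lies in $\II^\EE$ if and only if
\begin{equation}\label{e:lcm}
a\otimes1_q\in\sum_{rP\in\EE,\ q\in rP}\KK_{pr}\otimes1_{r^{-1}q}+(\II^{\FF/q})^\sharp_{pq}
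\end{equation}
for all $q$ with $qP\in\FF\cup\{P\}$. The family of an invariant ideal $I$ is
$$
\II^\EE_p=\Big\{a\in\KK_p:\la(a)\in I+\sum_{rP\in\EE}\la(\KK_{pr})\Big\}.
$$
\end{theorem}
\begin{proof}
Every nonempty degree has the form $qu\mapsto pu$. By Lemma \ref{l:aligned}, a word of this degree satisfies $w_q\in\KK(p,q)$, and so $w=\la(w_q)$. In particular $B_{pP}=\la(\KK_p)$. Condition (C0) is void, because $\ep_p$ is injective on $\la(\KK_p)$ and kills $B_V$ for $V\subsetneq pP$.

The closed families pointed at $pP$ are $\{pP\}\cup p\EE$, $\EE\in\mathfrak F$. We match the two kinds of data by $I_{\{pP\}\cup p\EE}=\la(\II^\EE_p)$. For a family as in the statement the right hand side does not depend on the generator $p$ of $pP$. Indeed, \eqref{e:lcm} with $\EE=\FF$ gives $\II^\EE\otimes1_x\subset\II^{\EE/x}$ for every invertible $x$, and the inverse of $x$ gives equality. Under this matching (C1) becomes \eqref{e:lcm}, and (C2) says that each $\II^\EE$ is an ideal in $\KK$. Apply Theorem \ref{t:general}.
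\end{proof}

For $P=\N$ and an ideal $\JJ\subset\KK\cap(\otimes1)^{-1}(\KK)$, the algebra $\OO_\TT(\KK,\JJ)$ of \cite{kwa} is the quotient of $\NT_\TT(\KK)$ by the relations $\iota(a)=\iota(a\otimes1)$, $a\in\JJ$.

\begin{corollary}
For all $\TT$, $\KK$, $\JJ$ over $\N$, the gauge-invariant ideals of $\OO_\TT(\KK,\JJ)$ correspond to the families of Theorem \ref{t:lcm} with $\JJ\subset\II^{\{1+\N\}}$.
\end{corollary}
\begin{proof}
Put $y_a=\iota(a)-\iota(a\otimes1)$. Since $y_a^*y_a=y_{a^*a}$, it suffices to impose the relations for $a\in\JJ_p$, $p\in\N$. Such a $y_a$ annihilates $\iota(\KK_{p+1})$. Hence $y_a\in I$ if and only if $y_a\in I+\iota(\KK_{p+1})$, that is $a\in\II^{\{1+\N\}}$.
\end{proof}

\section{$T$-families and the ideal structure for aligned ideals}\label{s:T}

In this section and the next, \emph{$\KK$ is aligned and nondegenerate}. Replacing $\TT(p,q)$ by $\KK(p,q)$ whenever $p$ or $q$ is invertible gives a right tensor sub-$C^*$-precategory of $\TT$. This affects neither $\la$ nor the conditions below, so we assume it has been done. Then for all $p,u\in P$ and $b\in\TT_p$,
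\begin{equation}\label{e:nd}
\clsp\big((b\KK_p)\otimes1_u\big)\KK_{pu}=\clsp(b\otimes1_u)\KK_{pu}.
\end{equation}

For $\Sigma\subset P$ put $\RR:=\{P\}\cup\{FP:F\subset\Sigma\text{ finite}\}$. We call $\Sigma$ \emph{admissible} if it generates $P$ and $s^{-1}(tP)\in\RR$ for all $s,t\in\Sigma$. Then $p^{-1}R\in\RR$ for all $p\in P$, $R\in\RR$. The set $\Sigma=P$ is always admissible, and so is the standard basis of $\N^d$. Garside families play a similar role in \cite{li}. We fix an admissible $\Sigma$.

\begin{definition}\label{d:T}
A \emph{$T$-family} is a family $(\II^R)_{R\in\RR}$ of ideals in $\KK$ satisfying the following two conditions.
\begin{itemize}
\item[(T1)] $\II^P=\KK$, and for all $R\in\RR$, $s\in\Sigma$,
$$
\II^R=\II^{R\cup sP}\cap(\otimes1_s)^{-1}\big((\II^{s^{-1}R})^\sharp\big).
$$
\item[(T2)] For all $R\in\RR$, finite nonempty $S\subset\Sigma$, $q\in\bigcap_{s\in S}sP$, $p\in P$ and $a\in\II^{R\cup SP}_p$,
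\begin{equation}\label{e:T2}
a\otimes1_q\in C^*(\KK_{ps}\otimes1_{s^{-1}q}:s\in S)+(\II^{q^{-1}R})^\sharp_{pq}.
\end{equation}
\end{itemize}
\end{definition}

For finite $F\subset P$ we put $\CC(F):=C^*(\la(\KK_f):f\in F)$, with $\CC(\emptyset)=0$.

\begin{theorem}[Gauge-invariant ideals and $T$-families]\label{t:main}
Let $\KK$ be an aligned nondegenerate ideal in a right tensor $C^*$-precategory over $P$, and let $\Sigma$ be admissible. The formula
\begin{equation}\label{e:family}
\II^{FP}_p=\{a\in\KK_p:\la(a)\in I+\CC(pF)\}
\end{equation}
gives a lattice isomorphism from the invariant ideals $I$ of $B$, and hence from the gauge-invariant ideals of $D$, onto the $T$-families ordered by inclusion.
\end{theorem}

The proof occupies the rest of this section.

\subsection{The $T$-family of an ideal}
For a finitely generated right ideal $R$ let $B[R]$ be the closed span of all $B_V$ with $V\subset R$. It is an ideal of $B$, and $B[R]B[R']\subset B[R\cap R']$.

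\begin{lemma}\label{l:unit}
Let $F\subset P$ be finite and let $R,R'$ be finitely generated right ideals.
\begin{itemize}
\item[i)] If $FP\neq P$, every approximate unit of $\CC(F)$ is one for $B[FP]$.
\item[ii)] $B[R\cup R']=B[R]+B[R']$.
\item[iii)] For any ideal $I$ of $B$ and $a\in\KK_p$, we have $\la(a)\in I+B[pFP]$ if and only if $\la(a)\in I+\CC(pF)$.
\end{itemize}
\end{lemma}
\begin{proof}
i) Let $w$ be a word of degree $\id_V$, $V\subset FP$. Take $W$ as in Lemma \ref{l:aligned}, put $m=\max_{v\in W}\|w_v\|$, and write $v=f(v)u(v)$ with $f(v)\in F$. Given $\delta>0$, nondegeneracy provides positive contractions $\mu_f\in\KK_f$, $f\in F$, with
$$
\|w_v-w_v(\mu_{f(v)}\otimes1_{u(v)})\|\leq\delta\qquad\text{for all }v\in W.
$$
By \eqref{e:word}, on each summand $\KK(r,t)$ with $r\in vP$ we get $w^*w\leq2m^2\la(\mu_{f(v)})^2+2\delta^2$. Hence
$$
w^*w\leq2m^2\sum_{f\in F}\la(\mu_f)^2+2\delta^2.
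$$
For an approximate unit $(c_i)$ of $\CC(F)$ this yields $\limsup\|w-wc_i\|^2\leq2\delta^2$, and $\delta$ is arbitrary.

ii) This is trivial if $R$ or $R'$ is $P$. Otherwise, by i), the ideal $B[R]+B[R']$ contains an approximate unit for $B[R\cup R']$.

iii) If $F$ contains an invertible element, both statements hold. Otherwise let $(c_i)$ be an approximate unit of $\CC(pF)$. If $\la(a)\in I+B[pFP]$, then $\la(a)c_i\to\la(a)$ modulo $I$ by i), while $\la(a)c_i\in\CC(pF)$ by \eqref{e:word}. The converse is clear.
\end{proof}

Thus \eqref{e:family} depends only on $R=FP$, and it reads $\II^R_p=\{a:\la(a)\in I+B[pR]\}$.

\begin{proposition}\label{p:nec}
For every invariant ideal $I$, formula \eqref{e:family} defines a $T$-family.
\end{proposition}
\begin{proof}
For $a\in\KK(p,q)$ we have $\la(a)B[qR]\la(a)^*\subset B[pR]$, so each $\II^R$ is an ideal in $\KK$. Clearly $\II^P=\KK$. Fix $p$ and $R$, and put $M=I+B[pR]$. For $k\in\KK_{pq}$,
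\begin{equation}\label{e:shift}
\la(k)\in M\iff k\in\II^{q^{-1}R}.
\end{equation}
This follows by multiplying by $\la(k)^*\in B[pqP]$, since $pR\cap pqP=pq(q^{-1}R)$.

Let $a\in\KK_p$ and $N=B[psP]$. As for any two ideals, $\la(a)\in M$ if and only if $\la(a)\in M+N$ and $\la(a)N\subset M$. By Lemma \ref{l:unit} ii), $\la(a)\in M+N$ means $a\in\II^{R\cup sP}$. The inclusion $\la(a)N\subset M$ is equivalent to $\la(a)\la(\KK_{ps})\subset M$. If $ps$ is not invertible this follows from Lemma \ref{l:unit} i), and otherwise from $\la(a)^*\in\la(\KK_{ps})$. By \eqref{e:shift} it means $(a\otimes1_s)\KK_{ps}\subset\II^{s^{-1}R}$. This proves (T1).

Let $a\in\II_p^{R\cup SP}$ and $q\in\bigcap_{s\in S}sP$. By Lemma \ref{l:unit} ii), and iii) applied to $M$, there is $y\in\CC(pS)$ with $\la(a)-y\in M$. By \eqref{e:word}, $y\la(k)=\la(\ep_{pq}(y)k)$ for $k\in\KK_{pq}$, and $\ep_{pq}(y)$ is multiplication by some $b\in C^*(\KK_{ps}\otimes1_{s^{-1}q}:s\in S)$. Hence $\la((a\otimes1_q-b)k)\in M$ for all $k\in\KK_{pq}$, and \eqref{e:shift} gives (T2).
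\end{proof}

\subsection{The ideal of a family}
A \emph{cylinder} is a pair $z=(p,R)\in P\times\RR$, and its \emph{support} is $p(P\setminus R)$. Such sets are familiar from path spaces \cite{spielberg}. We say that $z$ \emph{resolves} a right ideal $V$ if
$$
p\in V\quad\text{or}\quad p^{-1}V\subset R.
$$
It resolves a family if it resolves each member. The right ideals resolved by $z$ are closed under finite unions and intersections. To \emph{split} $z$ along $s\in\Sigma$ is to replace it by the two pieces
$$
(p,R\cup sP)\qquad\text{and}\qquad(ps,s^{-1}R).
$$
Their supports partition that of $z$, and they resolve every ideal that $z$ resolves.

\begin{lemma}\label{l:split}
\begin{itemize}
\item[i)] Given finitely many finitely generated right ideals, any cylinder can be split in finitely many steps into pieces that resolve all of them.
\item[ii)] If $R'\in\RR$ and $u^{-1}R\subset R'\neq P$, then $(pu,R')$ is a piece of an iterated splitting of $(p,R)$.
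\end{itemize}
\end{lemma}
\begin{proof}
i) It suffices to resolve one principal ideal $vP$. We induct on the length of $v$ as a product of elements of $\Sigma$, the case $v=e$ being trivial. Let $v=v's$, $s\in\Sigma$, and let $(p,R)$ resolve $v'P$. If $p^{-1}(v'P)\subset R$, it resolves $vP$. Otherwise $p=v'u$ and $p^{-1}(vP)=u^{-1}(sP)\in\RR$. If this ideal is $P$, then $p\in vP$. If it is $FP$ with $F\subset\Sigma$ finite, split the piece based at $p$ successively along the elements of $F$. We obtain $(p,R\cup FP)$ and pieces based at the points $pf\in vP$. All of them resolve $vP$.

ii) Split along the letters of $u$, keeping the second piece each time. Then split along the generators of $R'$, keeping the first.
\end{proof}

Let $\II=(\II^R)_{R\in\RR}$ be a family of ideals in $\KK$ satisfying (T1), but not necessarily (T2). For $z=(p,R)$ let
$$
\ep_z:B\to M(\KK_p/\II^R_p)
$$
be the map induced by $\ep_p$. Note that $\ep_z=0$ if $R=P$.

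\begin{lemma}\label{l:add}
If $z$ resolves a closed family $\EE$ and is split into $z_1,\dots,z_n$, then $B_\EE\cap\ker\ep_z=B_\EE\cap\bigcap_j\ker\ep_{z_j}$.
\end{lemma}
\begin{proof}
It is enough to split $z=(p,R)$ once, along $s$. If $s\in R$, the pieces are $z$ and $(ps,P)$, and there is nothing to prove. If $s\notin R$, then $p$ and $ps$ lie in the same members of $\EE$. Hence for each $x\in B_\EE$ there is $b\in\TT_p$ such that $\ep_p(x)$ and $\ep_{ps}(x)$ are multiplication by $b$ and $b\otimes1_s$. Indeed, this holds for words by \eqref{e:word}, and the image of $\TT_p$ in $M(\KK_p)\oplus M(\KK_{ps})$ is closed. By (T1) and \eqref{e:nd}, $b\KK_p\subset\II^R$ if and only if $b\KK_p\subset\II^{R\cup sP}$ and $(b\otimes1_s)\KK_{ps}\subset\II^{s^{-1}R}$.
\end{proof}

\begin{proposition}[Construction of the ideal and norm formula]\label{p:constr}
There is a unique ideal $I(\II)$ of $B$ such that for every closed family $\EE$
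\begin{equation}\label{e:JE}
I(\II)\cap B_\EE=\{x\in B_\EE:\ep_z(x)=0\text{ for all }z\text{ resolving }\EE\}.
\end{equation}
It is invariant. If $z_1,\dots,z_n$ resolve $\EE$ and their supports cover $\bigcup\EE$, then
\begin{equation}\label{e:norm}
\|x+I(\II)\|=\max_j\|\ep_{z_j}(x)\|,\qquad x\in B_\EE.
\end{equation}
\end{proposition}
\begin{proof}
Denote the right hand side of \eqref{e:JE} by $J_\EE$. If $\EE\subset\EE'$, every cylinder resolving $\EE$ splits into cylinders resolving $\EE'$. So $J_{\EE'}\cap B_\EE=J_\EE$ by Lemma \ref{l:add}, and $I(\II)$ exists.

Let $x\in J_\EE$, $c\in\KK(u,v)$ and $y=\la(c)x\la(c)^*$. Then $y\in B_{\EE'}$, where $\EE'$ consists of the nonempty sets $u(v^{-1}V)$, $V\in\EE$. Let $(p,R)$ resolve $\EE'$. If $p\notin uP$, then $\ep_p(y)=0$. If $p=ur$, then $(vr,R)$ resolves $\EE$, because $(vr)^{-1}V=p^{-1}(u(v^{-1}V))$. Hence $x$ maps the summand $\KK(vr,p)=\KK_{vr}\KK(vr,p)$ into $\II^R(vr,p)$, and so $y$ maps $\KK_p$ into $\II^R_p$. Thus $y\in J_{\EE'}$, which proves invariance.

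Injective homomorphisms are isometric. So for \eqref{e:norm} it suffices to show that an element $x\in B_\EE$ killed by all $\ep_{z_j}$ lies in $J_\EE$. Write $z_j=(p_j,R_j)$. By Lemmas \ref{l:split} i) and \ref{l:add}, we need only test $x$ on cylinders $z=(r,R')$ which resolve $\EE$ and all the ideals $p_jR_j$. If $R'=P$ or $r\notin\bigcup\EE$, then $\ep_z(x)=0$. Otherwise $r=p_ju$ with $u\notin R_j$ for some $j$. As $z$ resolves $p_jR_j$, we get $u^{-1}R_j\subset R'$. Now $\ep_z(x)=0$ by Lemmas \ref{l:split} ii) and \ref{l:add}.
\end{proof}

The next statement explains the role of (T2).

\begin{proposition}\label{p:back}
Let $\II$ satisfy \emph{(T1)} and let $\widehat\II$ be the $T$-family of $I(\II)$. Let $F\subset\Sigma$ be finite, $FP\neq P$. Then $a\in\KK_p$ lies in $\widehat\II^{FP}$ if and only if $a\in\II^{FP}$ and \eqref{e:T2} holds with $R=(F\setminus S)P$ for all nonempty $S\subset F$ and all $q\in\bigcap_{s\in S}sP$. It suffices to let $q$ run over a finite generating set of this intersection.
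\end{proposition}
\begin{proof}
Choose finite sets $W_S$ with $\bigcap_{s\in S}sP=W_SP$, where $W_\emptyset=\{e\}$. Let $\EE$ be the closed family generated by $pP$ and $pfP$, $f\in F$. The cylinders
$$
z(S,q):=\big(pq,\ q^{-1}((F\setminus S)P)\big),\qquad S\subset F,\ q\in W_S,
$$
resolve $\EE$. Their supports cover $pP$: for the point $pu$ take $S=\{f\in F:u\in fP\}$ and $q\in W_S$ with $u\in qP$.

The $C^*$-algebra $\la(\KK_p)+\CC(pF)\subset B_\EE$ contains $\CC(pF)$ as an ideal. Applying \eqref{e:norm} and \eqref{e:dist} in it we get
$$
\la(a)\in I(\II)+\CC(pF)\iff\ep_z(\la(a))\in\ep_z(\CC(pF))\text{ for all }z=z(S,q).
$$
For $f\in F\setminus S$ the map $\ep_{z(S,q)}$ kills $\la(\KK_{pf})$, since either $q\notin fP$ or the map is zero. So the condition at $z(\emptyset,e)$ says that $a\in\II^{FP}$, and the condition at $z(S,q)$, $S\neq\emptyset$, is \eqref{e:T2}. Finally, for $S\neq\emptyset$ any element of $\bigcap_{s\in S}sP$ may be added to $W_S$.
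\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
The maps $I\mapsto\II$ of Proposition \ref{p:nec} and $\II\mapsto I(\II)$ of Proposition \ref{p:constr} preserve inclusions. If $\II$ is a $T$-family, then $\widehat\II=\II$ by Proposition \ref{p:back}. It remains to show that $I=I(\II)$ when $\II$ comes from an invariant ideal $I$.

Formula \eqref{e:family} defines $\II^R$ for every finitely generated $R$, and gives a $T$-family for the admissible set $P$. So $\ep_{(p,R)}$ is defined, and Lemma \ref{l:add} holds, for all such $R$. We keep the notation $I(\II)$ for the ideal built from $\Sigma$. Fix $\EE$ and put $J=I(\II)\cap B_\EE$.

Let $R$ be finitely generated and let $(p,R)$ resolve $\EE$. For $x\in B_V$, $V\in\EE$, and $k\in\KK_p$, the difference $x\la(k)-\la(\ep_p(x)k)$ is zero if $p\in V$. Otherwise it lies in $B_{V\cap pP}\subset B[pR]$. Hence for $x\in B_\EE$
\begin{equation}\label{e:local}
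\ep_{(p,R)}(x)=0\iff x\la(\KK_p)\subset I+B[pR].
\end{equation}
In particular $I\cap B_\EE\subset J$.

Moreover $\ep_{(p,R)}(J)=0$, even if $R\notin\RR$. To see this, split $(p,\emptyset)$ along elements of $\Sigma$ into cylinders $(pu_j,R_j)$ that resolve $pR$. The same steps split $(p,R)$ into the pairs $(pu_j,R_j\cup u_j^{-1}R)$. These resolve $\EE$, and their second entries equal $P$ or $R_j$, so they belong to $\RR$. The claim follows from \eqref{e:JE} and Lemma \ref{l:add}.

We now show by induction along inclusion that $JB[V]\subset I$ for $V\in\EE\setminus\{P\}$, and that $JB_P\subset I$ if $P\in\EE$. Given $V\in\EE$, let $U$ be the union of the members of $\EE$ properly contained in $V$. Both $U$ and $V$ are finitely generated by Lemma \ref{l:aligned}. The inductive hypothesis and Lemma \ref{l:unit} ii) give $JB[U]\subset I$. For $v\in V$ the pair $(v,v^{-1}U)$ resolves $\EE$, since each $V'\in\EE$ satisfies $V\subset V'$ or $V\cap V'\subset U$. So $J\la(\KK_v)\subset I+B[U]$ by \eqref{e:local}, and
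$$
J\la(\KK_v)=JJ\la(\KK_v)\subset I\qquad\text{for all }v\in V.
$$
If $V\neq P$, Lemma \ref{l:unit} i) gives $JB[V]\subset I$. If $V=P$, we use that $B_P=\la(\KK_e)$, which holds because a word of degree $\id_P$ equals $\la(w_e)$. This completes the induction. Thus $JB_\EE\subset I$, and $J\subset I$. \qed

\section{Uniqueness theorem and the co-universal quotient}\label{s:rel}

For a $T$-family $\II$ let $\NO(\KK,\II)$ be the quotient of $D$ by the ideal generated by $I(\II)$. By Theorem \ref{t:main} these are all the quotients by gauge-invariant ideals, and the gauge-invariant ideals of $\NO(\KK,\II)$ correspond to the $T$-families containing $\II$.

\begin{theorem}[Gauge-invariant uniqueness]
Let $\Psi$ be a representation of $D$ and $\pi=\Psi\circ\iota$. Define $\II_\pi$ by
$$
(\II_\pi)^{FP}_p:=\{a\in\KK_p:\pi(a)\in C^*(\pi(\KK_{pf}):f\in F)\}.
$$
\begin{itemize}
\item[i)] $\Psi$ factors through $\NO(\KK,\II)$ if and only if $\II\subset\II_\pi$.
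\item[ii)] The factored map is faithful on the core $B/I(\II)$ if and only if $\II=\II_\pi$.
\item[iii)] Let $P$ lie in an amenable group $G$. The factored map is faithful if and only if $\II=\II_\pi$ and $\Psi(D)$ carries a coaction $\delta$ of $G$ with $\delta(\pi(a))=\pi(a)\otimes pq^{-1}$ for $a\in\KK(p,q)$.
\end{itemize}
\end{theorem}
\begin{proof}
The family $\II_\pi$ is the $T$-family of $B\cap\ker\Psi$, so i) and ii) follow from Theorem \ref{t:main}. In iii), the grading and the expectation of Remark \ref{r:group} descend to $\NO(\KK,\II)$. An algebra topologically graded by an amenable group is both the full and the reduced $C^*$-algebra of its Fell bundle \cite[Chs. 19, 20]{exel}. So $\NO(\KK,\II)$ carries the coaction, and its expectation is faithful. If $\delta$ exists, the factored map intertwines this expectation with $(\id\otimes\tau)\circ\delta$, where $\tau$ is the canonical trace on $C^*(G)$. Faithfulness on the core then implies faithfulness.
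\end{proof}

To describe the smallest of these quotients into which $\KK$ embeds, define ideals in $\KK$ by
\begin{align*}
\NN^R&:=\{a\in\KK:(a\otimes1_r)\KK=0\text{ for all }r\in R\},\\
\MM^R&:=\{a\in\KK:(a\otimes1_r)\NN^{r^{-1}R}=0\text{ for all }r\in P\}.
\end{align*}
They are modelled on ideals used in \cite{dok} and \cite{sehnem}.

\begin{theorem}[The co-universal $T$-family]\label{t:couniv}
The family $\MM$ satisfies \emph{(T1)}, and $I(\MM)$ is the largest invariant ideal of $B$ that meets every $\la(\KK_p)$ trivially. Its $T$-family $\widehat\MM$ is given by Proposition \ref{p:back}.
\end{theorem}
\begin{proof}
The definitions give $\MM^\emptyset=0$, $\MM^P=\KK$, the inclusion $\subset$ in (T1), and
\begin{equation}\label{e:N}
(\NN^R\otimes1_t)\KK\subset\NN^{t^{-1}R}.
\end{equation}
Let $a\in\MM_p^{R\cup sP}$ satisfy $(a\otimes1_s)\KK_{ps}\subset\MM^{s^{-1}R}$. By \eqref{e:nd}, $a\otimes1_{su}$ annihilates $\NN^{(su)^{-1}R}$ for every $u$. Take $n\in\NN^{r^{-1}R}_{pr}$ and put $b=(a\otimes1_r)n\in\NN^{r^{-1}R}$. If $rt=su$, then \eqref{e:N} gives
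$$
(b\otimes1_t)\KK\subset(a\otimes1_{su})\NN^{(su)^{-1}R}=0.
$$
Hence $b\in\NN^{r^{-1}(R\cup sP)}$. As $a^*\in\MM^{R\cup sP}$, we get $b^*b=n^*(a^*\otimes1_r)b=0$. So $a\in\MM^R$, and (T1) holds. Since $\widehat\MM^\emptyset\subset\MM^\emptyset=0$, the ideal $I(\MM)$ meets every $\la(\KK_p)$ trivially.

Let $I$ be any invariant ideal with this property, and let $\II$ be its family. If $b\in\II_p^{FP}\cap\NN_p^{FP}$, then $\la(b)\in I+\CC(pF)$ and $\la(b)\CC(pF)=0$. Thus $\la(bb^*)\in I$ and $b=0$. By (T1), which holds for $\II$ with $\Sigma=P$, we obtain
$$
(\II^R\otimes1_r)\NN^{r^{-1}R}\subset\II^{r^{-1}R}\cap\NN^{r^{-1}R}=0.
$$
Therefore $\II\subset\MM$ and $I=I(\II)\subset I(\MM)$.
\end{proof}

\section{Application to product systems}\label{s:ps}

Let $X$ be a product system over $P$ with coefficient algebra $A=X_e$ and left actions $\phi_p$. As in \cite{fowler}, multiplication identifies $X_p\otimes_AX_q$ with $X_{pq}$ for $p\neq e$. The spaces $\LL(X_q,X_p)$ form a right tensor $C^*$-precategory $\TT_X$. If some left action is degenerate, one takes only compact operators when $p$ or $q$ is $e$, see \cite{kwa}, \cite{kl2}. The ideal $\KK_X=\{\KK(X_q,X_p)\}$ is always nondegenerate.

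We call $X$ \emph{compactly aligned} if $\KK_X$ is aligned. This is the usual notion for right LCM monoids \cite{fowler}, \cite{kl2}, and that of \cite{kp} for finitely aligned ones. It holds for every \emph{proper} system, meaning $\phi_p(A)\subset\KK(X_p)$ for all $p$, over a finitely aligned monoid. For $D$ one may take the Fock algebra of $X$ or, in the compactly aligned right LCM case, the Nica-Toeplitz algebra $\NT(X)$. For an ideal $I$ in $A$ put $X_p^{-1}(I):=\{a\in A:aX_p\subset X_pI\}$.

\begin{theorem}[Gauge-invariant ideals for product systems]\label{t:ps}
Let $X$ be a compactly aligned product system over a finitely aligned monoid, and let $\Sigma$ be admissible. The lattice of gauge-invariant ideals of $D$ is isomorphic to that of the families $(I^R)_{R\in\RR}$ of ideals in $A$ such that $I^P=A$ and
\begin{itemize}
\item[1)] $I^R=I^{R\cup sP}\cap X_s^{-1}(I^{s^{-1}R})$ for $R\in\RR$, $s\in\Sigma$;
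\item[2)] for $R\in\RR$, finite nonempty $S\subset\Sigma$, and $q$ in a finite generating set of $\bigcap_{s\in S}sP$, the ideal $I^{R\cup SP}$ acts on $X_q/X_qI^{q^{-1}R}$ by operators induced from $C^*(\KK(X_s)\otimes1_{s^{-1}q}:s\in S)$.
\end{itemize}
If $X$ is proper, condition \emph{2)} is automatic.
\end{theorem}
\begin{proof}
The map $I\mapsto\KK_X(I)=\{\KK(X_q,X_pI)\}$ is a bijection from ideals in $A$ to ideals in $\KK_X$, with inverse $\JJ\mapsto\JJ_e$. This is \cite[Prop. 2.17]{kwa}, whose proof does not use the monoid. The ideal $\KK_X(I)^\sharp$ consists of the operators with range in the modules $X_pI$. Hence 1) is equivalent to (T1) for $\II^R=\KK_X(I^R)$, and 2) is part of (T2) for $p=e$. Conversely, if 1) and 2) hold, Proposition \ref{p:back} gives $\widehat\II^R_e=\II^R_e$ for all $R$. So $\II=\widehat\II$ is a $T$-family. Apply Theorem \ref{t:main}. For the last claim use $\phi_q(a)=\phi_s(a)\otimes1_{s^{-1}q}$.
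\end{proof}

\begin{example}[The monoid $\N^d$]
Take the standard basis for $\Sigma$ and write $I^F$ for $I^{FP}$. Then $s^{-1}(FP)$ is $P$ for $s\in F$, and $FP$ otherwise. Theorem \ref{t:ps} becomes the statement displayed in the Introduction. For $d=1$ it gives Katsura's $T$-pairs, and for proper $X$ the families of \cite{bilich}.

The Cuntz-Nica-Pimsner algebra $\NO(X)$ is the quotient by the largest gauge-invariant ideal meeting $A$ trivially \cite{clsv}. Put
$$
M^F=\bigcap_{n\in\N^d,\ n|_F=0}X_n^{-1}\Big(\big(\bigcap_{i\in F}\ker\phi_i\big)^\perp\Big),\qquad M^\emptyset=0.
$$
By Theorem \ref{t:couniv}, the $F$-th ideal in the family of $\NO(X)$ consists of those $a\in M^F$ which, for each nonempty $S\subset F$, act on $X_S/X_SM^{F\setminus S}$ by an operator induced from $C^*(\KK(X_i)\otimes1:i\in S)$. This extends the description of $\NO(X)$ by $2^d$ ideals in \cite{dok} to all compactly aligned systems. The gauge-invariant ideals of $\NO(X)$ correspond to the families containing this one.
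\end{example}

\begin{example}[Artin monoids]
In a right-angled Artin monoid the standard generators are admissible. Indeed, for distinct generators $s,t$ the ideal $s^{-1}(tP)$ is $tP$ if they commute, and is empty otherwise. Let $F_s$ be the set of elements of $F$ commuting with $s$. Condition 1) reads
$$
I^F=I^{F\cup\{s\}}\cap X_s^{-1}(I^{F_s}),\qquad s\notin F,
$$
and condition 2) concerns only sets $S$ of commuting generators.

Every finitely generated Artin monoid is right LCM. By \cite{ddh} it has a finite generating set $\Sigma$ closed under right least common multiples and right divisors. Such a set is admissible. Hence, for any compactly aligned system over it, the gauge-invariant ideals of $\NT(X)$ are given by finitely many ideals of $A$ subject to finitely many conditions. In particular there are finitely many of them whenever $A$ has finitely many ideals.
\end{example}

\section{Sharpness of the hypotheses}\label{s:sharp}

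Theorem \ref{t:general} applies to every product system, but it uses ideals in the algebras $B_V$. We show that the coefficient algebra cannot replace them in general. A system over $\N^2$ which is not compactly aligned is used in \cite{kp} for a similar purpose, to disprove exactness.

\begin{theorem}[Compact alignment is needed]
For every unital $C^*$-algebra $C$ there is a product system of Hilbert spaces over $\N^2$ such that the ideal lattice of $C$ is isomorphic to an interval in the lattice of gauge-invariant ideals of its Fock algebra $D$. Consequently, gauge-invariant ideals for arbitrary product systems over $\N^2$ cannot be parametrized by families of ideals in $A$ indexed by a fixed set.
\end{theorem}
\begin{proof}
Take a large infinite multiple of a faithful unital representation of $C$. We may then assume that $C\subset\LL(H)$, that $C\cap\KK(H)=0$, and that one set indexes both an orthonormal basis $(\xi_i)$ of $H$ and unitaries $(u_i)$ generating $C$, with $u_0=1$. Define a unitary $U$ on $H\otimes H$ by $U(\xi_i\otimes\eta)=\xi_i\otimes u_i\eta$.

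Any unitary $X_1\otimes X_2\to X_2\otimes X_1$ is the commutation rule of a product system over $\N^2$ \cite{fs}. We take $X_1=X_2=H$ and the rule $U$. Thus $X_{(m,n)}=X_1^{\otimes m}\otimes X_2^{\otimes n}=H^{\otimes(m+n)}$, and the creation operators satisfy
$$
t_1(\xi_i)t_2(\eta)=t_2(\xi_i)t_1(u_i\eta).
$$
The operator $v_i=t_2(\xi_i)^*t_1(\xi_i)$ vanishes on each $X_{(m,0)}$, and $v_it_2(\eta)=t_1(u_i\eta)$. So $v=v_0$ maps $X_{(m,n)}$ unitarily onto $X_{(m+1,n-1)}$ for $n\geq1$. It follows that
$$
Q=(1-vv^*)(v^*v-v^{*2}v^2)\in D
$$
is the projection onto $X_{(0,1)}=H$. The corner $QDQ$ contains $Qv^*v_iQ=u_i$ and the rank one operators $Qt_2(\xi)t_2(\eta)^*Q$. Hence it contains $C_1:=C+\KK(H)$.

We claim that $QDQ=C_1$. For $k,l\geq1$ let $\mathcal A(k,l)\subset\LL(H^{\otimes l},H^{\otimes k})$ be the image of the space of adjointable maps of Hilbert $C_1$-modules
$$
H^{\otimes(l-1)}\otimes C_1\longrightarrow H^{\otimes(k-1)}\otimes C_1
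$$
under tensoring with $H$ over $C_1$. If $k$ or $l$ is zero, let $\mathcal A(k,l)$ consist of all operators. Each $\mathcal A(k,l)$ contains the compact operators, because $\KK(H)\subset C_1$. Hence $\mathcal A$ is closed under products and adjoints. It contains the maps $\zeta\mapsto\xi\otimes\zeta$, and $U$ acting in any two adjacent factors. So it contains the restriction of every creation or annihilation operator to every fibre. Therefore $QDQ\subset\mathcal A(1,1)=C_1$.

By Morita equivalence, ideals of $QDQ$ correspond to the ideals of $D$ contained in $\clsp DQD$. These are gauge-invariant, since the gauge action fixes $QDQ$ pointwise. The ideals between $\KK(H)$ and $C_1$ give the required interval. The last assertion follows by cardinality, as $A=\C$ has two ideals and $C$ is arbitrary.
\end{proof}

\begin{proposition}[Finite alignment is needed]
A submonoid $P$ of a group $G$ is finitely aligned if and only if, for every proper product system over $P$, the ideals \eqref{e:family} with $F\subset P$ finite separate the invariant ideals of the core.
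\end{proposition}
\begin{proof}
One implication is Theorem \ref{t:main}. Suppose that $V=pP\cap qP$ is not finitely generated. Let each $X_r$ be the standard Hilbert module over $A=c_0(G)$, with multiplication $(\xi\eta)(g)=\xi(gr^{-1})\eta(g)$ for $\eta\in X_r$. This is a proper product system. Its Fock algebra acts faithfully on $\ell^2(P\times G)$ and preserves the second coordinate. The core consists of multiplication operators, and $\la(\phi_f(\delta_g))$ is the indicator function of $\{(r,gr):r\in fP\}$.

For $Y\subset G$, the elements of $B$ supported in $P\times Y$ form an invariant ideal $I_Y$. Let $I=I_V$, and let $I'$ be the closed union of the $I_{WP}$ over finite $W\subset V$. The indicator function $\la(\phi_p(\delta_e))\la(\phi_q(\delta_e))$ of $\{(r,r):r\in V\}$ lies in $I$ but not in $I'$.

For any invariant ideal, $\delta_g\in\II^{FP}_e$ if and only if that ideal contains the indicator function of $\{(r,gr):r\notin FP\}$. For both $I$ and $I'$ this happens exactly when $FP=P$ or $g\in V$. So $I\neq I'$ have the same family.
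\end{proof}

\begin{example}[Nondegeneracy is needed in Theorem \ref{t:main}]
Over $\N$ let $\TT(n,n)=\C$ and $\TT(n,m)=0$ for $n\neq m$, with the identity maps as tensoring. Let $\KK_0=\KK_2=\C$, with units $k_0$ and $k_2$, and let all other spaces of $\KK$ vanish. Then $D=B\cong\C^2$. For $\Sigma=\{1\}$ the ideals $0$ and $\C(\la(k_0)-\la(k_2))$ both give $\II^\emptyset=\II^{1+\N}=0$. Such ideals $\KK$ are covered by the larger families of Theorem \ref{t:lcm}.
\end{example}

\begin{example}[Condition (T2) does not reduce to singletons]
Consider the $2$-graph with edges $e_n:a_n\to v$ of colour $1$ and $f_n:b_n\to v$ of colour $2$, for $n\geq0$. For $n\geq1$ add edges $f_n':c_n\to a_n$ of colour $2$ and $e_n':c_n\to b_n$ of colour $1$, with $e_nf_n'=f_ne_n'$. Its product system, with left action at the range, is compactly aligned. Identify ideals with sets of vertices and put
$$
I^\emptyset=\emptyset,\quad I^{\{1\}}=\{b_n\}_{n\geq1},\quad I^{\{2\}}=\{a_n\}_{n\geq1},\quad I^{\{1,2\}}=\{v\}\cup I^{\{1\}}\cup I^{\{2\}}.
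$$
Condition 1) of Theorem \ref{t:ps} holds by inspection. So does condition 2) for $|S|=1$, because of the edges entering $v$ only $e_0$ survives in $X_1/X_1I^{\{2\}}$, and only $f_0$ in $X_2/X_2I^{\{1\}}$. However, both algebras $\KK(X_i)\otimes1$ consist of compact operators on $X_{(1,1)}$, while $v$ acts there non-compactly. Thus 2) fails for $S=\{1,2\}$, and the tuple comes from no ideal.
\end{example}

\end{document}
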